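\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathcal M^+_{\lambda,\Lambda}}
\newcommand{\Mm}{\mathcal M^-_{\lambda,\Lambda}}
\newcommand{\Mpm}{\mathcal M^\pm_{\lambda,\Lambda}}
\newcommand{\Np}{\tilde N_+}
\newcommand{\Nm}{\tilde N_-}
\newcommand{\psp}{p^*_+}
\newcommand{\psm}{p^*_-}
\newcommand{\psc}{p^{**}_+}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[The sharp range for radial sign-changing solutions]{The sharp existence range for radial sign-changing solutions of Pucci's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lane--Emden problem for Pucci's maximal operator in a ball. We prove that radial sign-changing solutions exist if and only if the exponent is below a critical value. Near this value, existence was known only along a sequence of exponents. The result holds in every dimension $N\geq2$ and for all ellipticity constants $\lambda<\Lambda$, and the critical value is infinite exactly when $N=2$ and $\Lambda\leq2\lambda$. We also find the exact rate of blow-up in each nodal region as the exponent tends to the critical value.
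\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, $0<\lambda<\Lambda$ and $p>1$. In the unit ball $B\subset\R^N$ we look for radial sign-changing classical solutions of
\begin{equation}\label{P}
\begin{cases}
-\Mp(D^2u)=|u|^{p-1}u&\text{in }B,\\
u=0&\text{on }\partial B,\\
u(0)>0.
\end{cases}
\end{equation}
For a symmetric matrix $A$ with eigenvalues $\mu_i$, Pucci's operators are
\[
\Mp(A)=\Lambda\sum_{\mu_i>0}\mu_i+\lambda\sum_{\mu_i<0}\mu_i,\qquad \Mm(A)=-\Mp(-A),
\]
and their effective dimensions are $\Np=\frac\lambda\Lambda(N-1)+1$ and $\Nm=\frac\Lambda\lambda(N-1)+1>2$.

The theory of positive solutions provides two exponents $p^*_\pm$. The Dirichlet problem for $-\Mpm(D^2u)=u^p$ in $B$ has a positive radial solution if and only if $p<p^*_\pm$, and
\begin{equation}\label{known}
\frac{\Nm+2}{\Nm-2}<\psm<+\infty,\qquad \psp<\frac{\Np+2}{\Np-2}\ \text{ if }\Np>2,\qquad \psp=+\infty\ \text{ if }\Np\leq2.
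\end{equation}
For $\Np>2$ this is due to Felmer and Quaas \cite{FQ}. For the other cases see \cite{CL,MNP,PS1}, and for further bounds see \cite{PS2}.

Radial sign-changing solutions were constructed in \cite{GLP} for $p\leq\Nm/(\Nm-2)$. To our knowledge, the best result is that of Galise, Iacopetti, Leoni and Pacella \cite[Theorem 1.1]{GILP}, who assume $\Np>2$. They show that the supremum $\psc$ of the exponents for which \eqref{P} has a radial sign-changing solution satisfies $\psm<\psc<\psp$ and is not attained. Near $\psc$ they obtain solutions along some sequence $p_n\nearrow\psc$, which leaves open whether the set of admissible exponents has gaps.

Our main result shows that there are no gaps, and it removes the restriction on $\Np$.

\begin{theorem}\label{T1}
For every $N\geq2$ and $0<\lambda<\Lambda$ there is an exponent $\psc\in(\psm,+\infty]$ with the following properties.
\begin{itemize}
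\item[i)] If $1<p<\psc$, then for each $k\geq2$ problem \eqref{P} has exactly one radial solution with $k$ nodal regions. If $p\geq\psc$, it has no radial sign-changing solution.
\item[ii)] $\psc=+\infty$ if and only if $N=2$ and $\Lambda\leq2\lambda$. In all other cases $\psc<\psp$.
\item[iii)] For fixed $N$, $\psc\to1$ as $\Lambda/\lambda\to+\infty$.
\end{itemize}
\end{theorem}

Thus, when $\Np\leq2$, positive solutions exist for all $p$, while radial nodal solutions may still have a finite threshold. In the plane this threshold appears when $\Lambda/\lambda$ exceeds $2$.

The exponent $\psc$ can also be characterized in the whole space. Let $U_p$ be the radial solution of $-\Mp(D^2u)=|u|^{p-1}u$ in $\R^N$ with $U_p(0)=1$.

\begin{theorem}\label{T2}
Let $1<p<\psp$. The function $U_p(r)$ has infinitely many zeros if $p<\psc$, and exactly one if $p\geq\psc$. If $p=\psc$, then $r^{\Nm-2}U_p(r)$ has a finite negative limit as $r\to+\infty$. If $p>\psc$, then $\limsup_{r\to+\infty}r^{\frac2{p-1}}|U_p(r)|>0$.
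\end{theorem}

We turn to the behavior of the solutions as $p\nearrow\psc$. In \cite[Theorem 1.4]{GILP} it is shown, along subsequences and without rates, that the extremal values blow up in pairs. We obtain the rates, for the whole family. We write $f\simeq g$ when $f/g$ has a finite positive limit.

\begin{theorem}\label{T3}
Assume $\psc<+\infty$ and set
\[
\gamma=\min\Big\{1,\ \frac{N}{2\Nm}\big((\Nm-2)\psc-\Nm\big)\Big\}\in(0,1].
\]
Let $u_\e$ be the radial solution of \eqref{P} with $k\geq2$ nodal regions and $p=\psc-\e$. Let $M_0,\dots,M_{k-1}$ be the maxima of $|u_\e|$ in its nodal regions, starting from the center. As $\e\to0^+$:
\begin{itemize}
\item[i)] $M_{2j+1}/M_{2j}\to-\min U_{\psc}$, for $1\leq2j+1\leq k-1$;
\item[ii)] $M_{2j+2}/M_{2j+1}\simeq\e^{\gamma^j}$, for $2\leq2j+2\leq k-1$;
\item[iii)] $M_{k-1}\simeq1$ if $k$ is odd, and $M_{k-1}^{(\psc-1)(\Nm-2)/2}\simeq\e^{-\gamma^{(k-2)/2}}$ if $k$ is even.
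\end{itemize}
\end{theorem}

Both $\gamma=1$ and $\gamma<1$ occur (Remark \ref{Rgamma}). In the second case every pair of nodal regions brings a new power of $\e$. All our results concern radial solutions; we make no claim about nonradial ones.

As in \cite{GILP}, we compare the first nodal region of $U_p$ with a fast decaying exterior solution, whose study goes back to \cite{GIL}. We use a variant of the phase plane of \cite{BG,MNP}, and we differentiate with respect to $p$, following the Coffman--Kolodner method of \cite{FQ}. For a solution that changes sign, the resulting Melnikov-type integral has contributions of both signs. The new ingredient is a comparison of these contributions at equal levels of $|u|$, which determines the sign of the integral.

The paper is organized as follows. Section 2 describes the phase plane. Section 3 contains the estimates on the derivatives with respect to $p$, and Section 4 treats large exponents. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6.

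\section{Preliminary results on radial solutions}

After multiplying $u$ by a constant we may assume $\Lambda=1$. We set
\[
\theta=\frac1\lambda,\quad \nu=N-1,\quad m=\Np=1+\frac\nu\theta,\quad n=\Nm=1+\theta\nu,\quad \alpha=\frac2{p-1},\quad\kappa=\frac{p+1}2,
\]
so that $\alpha\kappa=1+\alpha$. We also set $F=F(u)=|u|^{p+1}/(p+1)$ and $p_S=\frac{N+2}{N-2}$, with $p_S=+\infty$ if $N=2$. Radial solutions satisfy
\begin{equation}\label{ode}
u''+\frac{d-1}ru'+\frac{|u|^{p-1}u}a=0,
\end{equation}
where $a$ and $d$ depend on the signs of $u'$ and $u''$:
\[
\begin{array}{c|cccc}
(u',u'')&(-,-)&(-,+)&(+,+)&(+,-)\\ \hline
(a,d)&(\lambda,N)&(1,m)&(1,N)&(\lambda,n)
\end{array}
\]
Here $u''$ is a locally Lipschitz function of $(r,u,u')$ for $r>0$. The quantity equal to $u'^2/2+\theta F$ where $u>0$, and to
\[
E=u'^2/2+F
\]
where $u\leq0$, is nonincreasing, so solutions are global. The function $E$ is also nonincreasing where $u''>0$. Every radial solution with $u(0)>0$ has the form $\rho^\alpha U_p(\rho r)$, with $\rho>0$.

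Zeros of nontrivial solutions are simple, and $uu''<0$ at critical points. After a zero, $|u|$ is concave and increases up to a critical point. We call \emph{arc} the part of a solution that runs from a critical point $s\geq0$ to the next zero, or to $+\infty$ if there is none. The arc is called \emph{finite} in the first case, and positive or negative according to the sign of $u$.

Let a dot denote the derivative with respect to $t=\log r$. Where $u\neq0$, the scale invariant variables $X=-ru'/u$ and $V=r^2|u|^{p-1}$ satisfy
\begin{equation}\label{sys}
\dot X=X^2-(d-2)X+V/a,\qquad \dot V=\big(2-(p-1)X\big)V.
\end{equation}
For each sign of $u$ this system is autonomous and locally Lipschitz, and $\dot X$ is strictly increasing in $V$. On an arc we have $X>0$ and
\begin{equation}\label{g}
\dot X=X(X+1-g),\qquad g:=-\frac{ru''}{u'}=d-1-\frac V{aX}.
\end{equation}
On a negative arc, $|u|$ is concave where $V>\nu X$, and
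\begin{equation}\label{neg}
\dot X=X^2+X+\min\{V-\nu X,\ \theta(V-\nu X)\}\geq X(X-n+2)+V.
\end{equation}

Given a solution, let $\sigma>0$ be a continuous solution of $r\sigma'=(d-1)\sigma$, and put
\[
R=r\sigma,\qquad w=\sigma u^2/r,\qquad K=Ru'^2=wX^2,\qquad Q=w\dot X=\sigma(ru'^2-uu'-ruu'').
\]
Then $R$ is increasing, $wV=(p+1)RF$ and $\dot w=(d-2-2X)w$. The function $Q$ is locally Lipschitz, also across the zeros of $u$, where it equals $K>0$. From \eqref{sys} we get
\begin{equation}\label{Q}
\dot Q=\frac{wV}a\big(2-(p-1)X\big),\qquad \frac{dQ}{dF}=\frac Ra\Big(p-1-\frac2X\Big).
\end{equation}
In particular $\dot X>0$ between a zero and the next critical point.

We shall use two functions of Pohozaev type. Where $a$ and $d$ are constant,
\begin{equation}\label{H}
H:=Q-(p-1)\frac{RF}a=w\Big(X^2-(d-2)X+\frac V{\kappa a}\Big),\qquad \dot H=\frac{RF}a\big(d+2-p(d-2)\big).
\end{equation}
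At a negative critical point, $H=2RF$ and $Q=\kappa H$. On the part of an arc where $|u|$ is concave we have $d=N$ and $V/(aX)\geq\nu$. There
\begin{equation}\label{S}
S:=w\Big(\kappa X^2+\frac Va-NX\Big),\qquad\dot S=\big(N-\kappa(N-2)\big)K,\qquad \dot K=\Big(2-N+\frac{2V}{aX}\Big)K\geq NK,
\end{equation}
and $S=K(\kappa-1/X)$ at the inflection point that ends this part.

The next lemma collects elementary properties of arcs; compare \cite[Lemma 2.1]{GIL} and \cite{MNP}.

\begin{lemma}\label{Larc}
\begin{itemize}
\item[i)] If $\dot X$ vanishes on an arc, it becomes negative just after its first zero, and $X$ never exceeds the value $\bar X$ taken there. Hence $\dot X>0$ on finite arcs.
\item[ii)] An arc has no inflection point as long as $X\leq1/p$. If $\dot X>0$ on the arc, it has at most one. A finite arc has exactly one.
\item[iii)] Let two arcs of the same sign start with $V=c$ and $V=c'>c\geq0$, where $c=0$ means that the arc starts at $r=0$. If the first is finite, so is the second. In this case the value of $V$ at the next critical point is larger for the second solution.
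\end{itemize}
\end{lemma}

\begin{proof}
i) We have $Q\geq0$ at the start, and $Q$ increases while $X<\alpha$. So $\bar X>\alpha$, and $Q$ changes sign there by \eqref{Q}. Up to this point the orbit is a graph $V=\Gamma(X)$. It then enters the region $\{0\leq X\leq\bar X,\ 0\leq V\leq\Gamma(X)\}$. It cannot leave this region, because the upper and lower sides are solution curves, while $\dot X\geq0$ on the left side and $\dot X\leq0$ on the right side. On a finite arc, instead, $X\to+\infty$.

ii) The number $a(d-1)$ is constant on an arc. Thus $z=-ag=V/X-a(d-1)$ satisfies $\dot z=\frac VX(1-pX-z/a)$. The function $z\exp\int\frac V{aX}dt$ is initially positive, increases where $X<1/p$, and decreases where $X>1/p$. At the end of a finite arc $V/X\to0$, so $z<0$.

iii) The first orbit is a graph over $X\in[0,+\infty)$. The second stays above it, so it has larger $\dot X$ at equal $X$, and it too reaches $X=+\infty$ in finite time. On both sides of a zero $\rho$, the product $V|X|^{p-1}$ tends to $\rho^{p+1}|u'(\rho)|^{p-1}$. This number determines the solution up to scaling, so it is strictly larger for the second solution. Hence the order of the two graphs persists for $X\in(-\infty,0]$.
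\end{proof}

For $p<\psp$ the first arc of $U_p$ is finite. We denote by $\varrho_0<r_1<s_1$ its inflection point, its zero and the next critical point of $U_p$. We set $X_0=X(\varrho_0)$ and
\[
V_1(p)=V(s_1).
\]

\begin{lemma}\label{Lfirst}
Let $p<\psp$ and $u=U_p$. Then:
\begin{itemize}
\item[i)] $V/(aX)\leq N$ on $(0,r_1)$;
\item[ii)] $1/p<X_0\leq\alpha$, and $\kappa X_0\leq1$ if $p\geq p_S$;
\item[iii)] $\varrho_0/r_1\leq1/\kappa$, and $u(r)\geq|u'(r_1)|(r_1-r)$ on $[\varrho_0,r_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
On $(0,\varrho_0)$ we have $r^{N-1}|u'|=\theta\int_0^r\xi^{N-1}u^p\,d\xi\geq\theta r^Nu^p/N$. On $(\varrho_0,r_1)$ we have $g>0$. This gives i).

In \eqref{S} we have $S(0)=K(0)=0$ and $\dot S\leq NK\leq\dot K$. So $S\leq K$ at $\varrho_0$, that is $X_0\leq\alpha$. If $p\geq p_S$ then $\dot S\leq0$, so $\kappa X_0\leq1$. The lower bound in ii) is Lemma \ref{Larc}-ii).

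Finally, $u$ is convex on $[\varrho_0,r_1]$, and its tangent at $\varrho_0$ vanishes at $\varrho_0(1+1/X_0)\geq\kappa\varrho_0$. This gives iii).
\end{proof}

We now consider the negative arc that starts at $s=1$ with $V(1)=c>0$, and define
\[
V_*(p)=\inf\{c>0:\ \text{this arc is finite}\}.
\]
It plays the role of the critical slope of \cite{GIL,GILP}.

\begin{lemma}\label{Lstar}
\begin{itemize}
\item[i)] $V_*$ is finite and upper semicontinuous, and it vanishes for $p<\psm$. The arc is finite if and only if $c>V_*(p)$.
\item[ii)] If $V_*(p)>0$, then $p(n-2)>n$. For $c=V_*(p)$ we have $\dot X>0$ and $(X,V)\to(n-2,0)$, and $r^{n-2}|u|$ has a finite positive limit. For $c<V_*(p)$ we have $\limsup_{r\to+\infty}V>0$.
\item[iii)] The set $\{V_*>0\}$ is open, and $V_*$ is of class $C^1$ on it.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{neg}, the arc is finite as soon as $X$ exceeds $n-2$, and this happens for large $c$. The pairs $(p,c)$ giving a finite arc form an open set. If $p<\psm$, the negative arc starting at $r=0$ is finite. Lemma \ref{Larc}-iii) gives the rest.

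ii) We show that an infinite arc is of one of three types.

(a) $\dot X<0$ somewhere. Then $X\leq\bar X<n-2$, so $\dot X\leq-(n-2-\bar X)X+\theta V$. If $V\to0$, then $X\to0$ and $V$ is eventually increasing, which is absurd. So $\limsup V>0$.

(b) $\dot X>0$ and $\lim X\leq\alpha$. Then $V$ increases, and it is bounded by \eqref{neg}. So the orbit tends to an equilibrium with $X=\alpha$ and $V>0$. The system is smooth there and has positive Jacobian determinant. Since $X$ converges monotonically, the eigenvalues are real and negative, so the equilibrium is asymptotically stable.

(c) $\dot X>0$ and $\lim X>\alpha$. Then $V\to0$ exponentially in $t$, and $\lim X=n-2$. Thus $p(n-2)>n$, and $(n-2,0)$ is a hyperbolic saddle. Its local stable manifold is a graph
\begin{equation}\label{phi}
X=\phi(V,p),\qquad\phi(0,p)=n-2,
\end{equation}
with $\phi$ smooth. It contains only one orbit with $V>0$, and this orbit meets $X=0$ at most once. So at most one $c$ is of type (c). For this $c$, $\frac d{dt}\log(r^{n-2}|u|)=n-2-X=O(V)$ is integrable.

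Types (a) and (b) persist under small changes of $c$. Hence $c=V_*(p)$ is of type (c), and ii) follows.

iii) Suppose $V_*(\bar p)>0$. For $p$ near $\bar p$ the stable orbit, followed backwards, meets $X=0$ transversally at a height $c(p)>0$. The function $c(p)$ is $C^1$, since the orbit crosses the line $V=\nu X$ transversally by Lemma \ref{Larc}-ii). Then $V_*(p)\geq c(p)>0$, and ii) gives $V_*(p)=c(p)$.
\end{proof}

\begin{proposition}\label{Pcrit}
Let $p<\psp$. If $V_1(p)>V_*(p)$, then $U_p$ has infinitely many zeros. Otherwise it has exactly one.
\end{proposition}

\begin{proof}
A second zero exists if and only if $V_1>V_*$. By Lemma \ref{Larc}-iii), every positive arc is finite and is followed by a negative arc starting with $V\geq V_1$. So if $V_1>V_*$, all arcs of $U_p$ are finite.
\end{proof}

\section{Dependence of the solutions on the exponent}

In this section we prove that $V_1/V_*$ is strictly decreasing. With $x_+=\max\{x,0\}$, set
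\[
\mathcal N=\begin{cases}\big(\log(\theta/2)\big)_+&\text{if }p\leq p_S,\\[2pt]
\big(\log(1+\theta/\nu)-\frac34\big)_+&\text{if }p>p_S.\end{cases}
\]

\begin{proposition}\label{P1}
If $1<p<\psp$, then $(p+1)V_1'(p)/V_1(p)\leq1+\mathcal N/\kappa$.
\end{proposition}

\begin{proposition}\label{P2}
If $V_*(p)>0$, then $(p+1)V_*'(p)/V_*(p)>1+\mathcal N/\kappa$.
\end{proposition}

Along the solutions used below, $u'$ and $u''$ have isolated zeros. Since the vector field is Lipschitz and piecewise $C^1$, these solutions are $C^1$ functions of the data and of $p$. Their derivatives solve the equation linearized with the same $a$ and $d$.

Consider a family of such solutions depending on one parameter, on which $p$ may also depend. Let $\partial$ be the derivative with respect to this parameter at fixed $r$, and set
\[
W=\frac wV\big(\dot X\,\partial V-\dot V\,\partial X\big).
\]

\begin{lemma}\label{LW}
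Where $u\neq0$ we have $\dot W=-QX\,\partial p$. The function $W-Q\log|u|\,\partial p$ is continuous across the zeros of $u$. At a critical point $s>0$, which may move with the parameter, $W/Q$ is the total derivative of $\log V(s)$.
\end{lemma}

\begin{proof}
In the variables $(X,\log V)$, the field \eqref{sys} has divergence $2X-d+2=-\dot w/w$, and its derivative in $p$ is $(0,-X)$. This gives the first claim. With $v=\alpha u+ru'$ and $\varphi=\partial u$, a direct computation gives
\begin{equation}\label{wr}
W=Q\log|u|\,\partial p+(p-1)\sigma(v\varphi'-v'\varphi),
\end{equation}
whence the second claim. The third follows by differentiating $X(s)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $u=U_p$, $M=|u(s_1)|$, $Q_0=Q(r_1)$ and $H_1=H(s_1)$. We use the level $\tau=F/F(M)$ as a variable, so that $X\,dt=-d\tau/((p+1)\tau)$. Let $Q_1(\tau)$ and $Q_2(\tau)$ be the values of $Q$ at level $\tau$ in $(0,r_1)$ and in $(r_1,s_1)$, respectively. Both are extended by zero to the levels that are not reached.

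By \eqref{wr}, $W\to0$ as $r\to0$. We integrate $\dot W$ over $(0,s_1)\cap\{|u|>\delta\}$ and let $\delta\to0$. Since $Q$ is Lipschitz at $r_1$, Lemma \ref{LW} gives
\begin{equation}\label{fw}
(p+1)\,Q(s_1)\frac{V_1'}{V_1}=\int_0^{+\infty}(Q_2-Q_1)\frac{d\tau}\tau.
\end{equation}

\noindent\textbf{Step 1}: the interval $(r_1,s_1)$.

Here $dQ/dF=R(p-1+2/|X|)$ increases with $F$, so $Q_2$ is convex on $[0,1]$. Hence
\begin{equation}\label{Q2}
Q_2(\tau)\leq Q_0+(Q(s_1)-Q_0)\tau\qquad\text{for }\tau\in[0,1].
\end{equation}
Moreover $d=m$ and $p(m-2)<m+2$ by \eqref{known}. So \eqref{H} gives $Q_0=H(r_1)\leq H_1$.

\medskip\noindent\textbf{Step 2}: the interval $(0,r_1)$.

Let $h=\sigma|u'|$ and $v=\alpha u+ru'$. Then $h'=\sigma u^p/a>0$, and $Q'=(p-1)vh'$ by \eqref{Q}. While $X\leq\alpha$, \eqref{g} gives $g<1+\alpha$, so $v'=|u'|(g-1-\alpha)<0$. On this part $Q$ is therefore a concave function of $h$ that vanishes at $h=0$. On the remaining part $Q$ decreases to $Q_0$. It follows that
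\[
Q/Q_0\geq h/h(r_1)\qquad\text{on }(0,r_1).
\]
Next, $\frac d{dt}\log(|u'|/\sigma)=-g-(d-1)\leq0$. This is clear where $g\geq0$. Elsewhere $d-1=\nu\geq1$, and $g\geq-1$ by Lemma \ref{Lfirst}-i). Consequently
\[
F(M)\int_0^{\tau}\frac{d\tau}a=\int_r^{r_1}\frac{|u'|}\sigma\,h'\,dr\geq u'(r_1)^2\Big(1-\frac{h(r)}{h(r_1)}\Big).
\]
Since $u'(r_1)^2=2E(r_1)\geq2F(M)$, we obtain
\begin{equation}\label{Q1}
1-\frac{Q_1(\tau)}{Q_0}\leq\frac12\int_0^\tau\frac{d\tau}a\qquad\text{for }\tau\leq\tau|_{r=0}.
\end{equation}

\medskip\noindent\textbf{Step 3}: we have $J:=\int_0^1(1-Q_1/Q_0)\,d\tau/\tau\leq1+\mathcal N$.

From \eqref{Q1} and $Q_1\geq0$ we get $1-Q_1/Q_0\leq\min\{1,\theta\tau/2\}$. This holds also above the level of $r=0$, because $Q_1$ vanishes at that level. Thus $J\leq1+(\log(\theta/2))_+$, which is the claim for $p\leq p_S$.

Let $p>p_S$. At $\varrho_0$ we have $V=\nu X_0/\theta$, so Lemma \ref{Lfirst}-ii) gives
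\[
\frac{F(M)}{F}\leq\frac EF=1+\frac{\kappa X_0^2}V\leq1+\frac\theta\nu .
\]
Hence $a=1$ at all levels $\tau\leq\bar\tau:=\min\{1/2,(1+\theta/\nu)^{-1}\}$. By \eqref{Q1}, $J\leq\bar\tau/2+\log(1/\bar\tau)\leq1+\mathcal N$.

\medskip
By \eqref{Q2} and Step 3, the right-hand side of \eqref{fw} is at most $Q(s_1)-Q_0+Q_0J\leq Q(s_1)+\mathcal NH_1$. Since $Q(s_1)=\kappa H_1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $u$ be the negative arc with $V(1)=V_*(p)$. Put $M=|u(1)|$, $\tau=F/F(M)$ and $H_1=H(1)$, and regard $Q$ as a function of $\tau\in(0,1]$. We write $\bar Q=\kappa H_1$ for its value at $r=1$.

As $r\to+\infty$ we have $\dot w/w\to2-n$, so $w$, $Q$ and $H$ tend to zero. Differentiating \eqref{phi} gives $W=-w(\dot V/V)\phi_p\to0$. By Lemma \ref{LW},
\[
(p+1)\,\bar Q\,\frac{V_*'}{V_*}=\mathcal C:=\int_0^1Q\,\frac{d\tau}\tau .
\]
So we must prove that
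\begin{equation}\label{goal}
\mathcal C>\bar Q+\mathcal NH_1.
\end{equation}
Let $\varrho_1$ be the only inflection point of the arc, and let $\varrho_\alpha$ be the radius where $X=\alpha$. For $r\geq\varrho_1$ we have $V\leq\nu X$, with equality at $\varrho_1$. Since $E$ is nonincreasing,
\begin{equation}\label{level}
\frac1\tau\geq\frac EF=1+\frac{\kappa X^2}V\geq1+\frac{\kappa X}\nu\qquad\text{for }r\geq\varrho_1.
\end{equation}

\noindent\textbf{Step 1}: concavity.

On $(1,\varrho_\alpha]$ we have $Q>\bar Q$. For $r>\varrho_\alpha$ the slope $dQ/dF$ in \eqref{Q} is positive and increases with $r$, because $R$, $X$ and $1/a$ are nondecreasing. Hence $\min\{Q,\bar Q\}$ is a concave function of $\tau\in[0,1]$. It vanishes at $0$ and equals $\bar Q$ near $1$. Thus $\mathcal C>\bar Q$, and we may assume from now on that $\mathcal N>0$.

\medskip\noindent\textbf{Step 2}: the case $p\leq p_S$.

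Let $\varrho_*=\max\{\varrho_1,\varrho_\alpha\}$, and let $X_*$, $\tau_*$, $Q_*$ be the values at $\varrho_*$. We claim that
\begin{equation}\label{low}
Q\geq H_1+(\kappa-1)H_1\tau\qquad\text{for }1\leq r\leq\varrho_*.
\end{equation}
For $r\leq\varrho_\alpha$ this follows from $Q\geq\kappa H_1$. For $r\leq\varrho_1$ it follows from \eqref{H}, since $H$ is nondecreasing there and $(p-1)RF\geq(p-1)R(1)F=(\kappa-1)H_1\tau$.

For $r>\varrho_*$ we have
\[
\frac{dQ}{d|u|^p}=\frac{\theta R|u|}p\Big(p-1-\frac2X\Big),\qquad\frac d{dt}\log(R|u|)=n-X>0.
\]
So $Q$ is concave in $|u|^p$ there, and $Q\geq Q_*(\tau/\tau_*)^{p/(p+1)}$. Together with \eqref{low}, this yields
\[
\mathcal C\geq H_1\log\frac1{\tau_*}+(\kappa-1)H_1(1-\tau_*)+\Big(1+\frac1p\Big)Q_*\geq\bar Q+H_1\Big(\log\frac1{\tau_*}+\frac1p\Big).
\]

We next show that $1+X_*>(n-1)/4$. This is clear if $X_*\geq(n-2)/2$. Otherwise, consider the later point where $X=(n-2)/2$. There $\dot X>0$, and therefore
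\[
(n-2)^2/4<\theta V\leq\theta V(\varrho_*)\leq(n-1)X_*.
\]
This gives $1+X_*>n^2/(4(n-1))$, as required.

The function $(1+\kappa X)/(1+X)$ is increasing and equals $2p/(p+1)$ at $X=\alpha$. So \eqref{level} gives
\[
\frac1{\tau_*}\geq\frac{1+\kappa X_*}\nu\geq\frac{2p}{p+1}\cdot\frac{1+X_*}\nu>\frac p{p+1}\cdot\frac\theta2 .
\]
Since $\log(1+1/p)<1/p$, we obtain \eqref{goal}.

\medskip\noindent\textbf{Step 3}: the case $p>p_S$.

Here $N\geq3$, and $q:=\theta/\nu>1$ because $\mathcal N>0$. Let $X_1$, $K_1$, $\tau_1$ be the values at $\varrho_1$, and set $L=X_1/(N-2)$ and $T=1/\tau_1$.

Since $p(n-2)>n+2$, the function $H$ decreases to zero on $(\varrho_1,+\infty)$. So its right limit at $\varrho_1$ is positive. By \eqref{H} this reads $(1+\alpha)(1+X_1)>n-1=q\nu^2$. Using $1+\alpha<N/2$ and $\nu^2=N(N-2)+1$, we get
\begin{equation}\label{L}
L>2q+\frac{2q-N}{N(N-2)}>2q-\frac13 .
\end{equation}
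Moreover $T>L$, by \eqref{level} and $\kappa>N/(N-2)$. We claim that
\begin{equation}\label{claim}
\mathcal C-\bar Q\geq H_1(1-L^{-1/2})\log L.
\end{equation}

If $Q(\varrho_1)\geq\bar Q$, then Step 1 gives $\mathcal C\geq\bar Q(1+\log T)$, and \eqref{claim} follows. Otherwise we note that
\[
Q(\varrho_1)=K_1(1+1/X_1),\qquad\bar Q\tau_1\leq(p+1)(RF)(\varrho_1)=K_1\nu/X_1 .
\]
So the concave function $\min\{Q,\bar Q\}-\bar Q\tau$, which vanishes at $0$ and at $1$, is at least $K_1(1-1/L)$ at $\tau_1$. Comparing it with its two chords, we find
\begin{equation}\label{chord}
\mathcal C-\bar Q\geq K_1\Big(1-\frac1L\Big)\frac{\log T}{1-\tau_1}\geq K_1\Big(1-\frac1L\Big)\log T.
\end{equation}

It remains to compare $K_1$ with $H_1$. Let $\mu=\int_1^{\varrho_1}\sigma u'^2dr$, which is the integral of $K$ with respect to $t$. Since $S(1)=\kappa H_1$, \eqref{S} gives
\[
H_1\leq K_1+(N-2)\mu,\qquad\mu\leq K_1/N.
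\]
Since $\sigma|u'|$ is increasing, we also have
\[
\mu\leq(\sigma|u'|)(\varrho_1)\,M=\frac{K_1}{X_1}T^{\frac1{p+1}}\leq\frac{K_1\sqrt T}{X_1}.
\]
Hence $H_1\leq K_1(1+\xi)$, where $\xi=\min\{1,\sqrt T/L\}\in[L^{-1/2},1]$. Now
\[
\log T\geq2\log(\xi L)\geq(1+\xi)\frac{\log L}{1+L^{-1/2}}.
\]
The last inequality holds at both ends of $[L^{-1/2},1]$, and hence in between by concavity in $\xi$. Inserting these bounds in \eqref{chord}, we obtain \eqref{claim}.

If $q\geq4/3$, then $L>1+q$ by \eqref{L}. Since $L^{-1/2}\log L\leq2/e<3/4$, we get $(1-L^{-1/2})\log L>\mathcal N$. If $q<4/3$, then $L>5/3$, and
\[
(1-L^{-1/2})\log L>0.11>\log(7/3)-3/4>\mathcal N.
\]
In both cases \eqref{goal} holds.
\end{proof}

\section{Asymptotic analysis for large exponents}

\begin{lemma}\label{Linf1}
As $p\to+\infty$, $V_*(p)/\kappa\to(n-2)^2$.
\end{lemma}

\begin{proof}
Fix $c>0$ and consider the negative arc with $V(1)=\kappa c^2$. Use the variables $X$ and $G=V/\kappa$, and the time $\kappa t$. On compact subsets of $\{G>0\}$, the system converges to $X'=G$, $G'=-2XG$. The limit solution satisfies $X^2+G=c^2$ and tends to $(c,0)$. So, given $\delta\in(0,c/2)$, for large $p$ the orbit reaches a point with $|X-c|<\delta$ and $G<\delta$. If $c>n-2$ and $\delta$ is small, the arc is then finite by \eqref{neg}.

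Let $c<n-2$, and suppose that the arc is finite, so that $\dot X>0$. Beyond the point just found, and as long as $X\leq n-2$, we have $\dot G\leq-c\kappa G/2$ and $\dot X\leq C+\kappa G$ for large $p$. Let $t$ increase by a further $\delta$. Then $c/2<X<c+C'\delta$ and $V\leq\kappa\delta e^{-c\kappa\delta/2}$, where $C$ and $C'$ do not depend on $\delta$ or $p$. For small $\delta$ and large $p$, \eqref{neg} now gives $\dot X<0$, a contradiction.
\end{proof}

\begin{lemma}\label{Linf2}
For all $1<p<\psp$,
\begin{equation}\label{V1}
\sqrt{V_1(p)/\kappa}\leq\frac\pi2+\big(e^2N(1+\alpha)\big)^{\frac1{p+1}}.
\end{equation}
If $N=2$, then $V_1(p)/\kappa\to4(1-1/\theta)^2$ as $p\to+\infty$.
\end{lemma}

\begin{proof}
Let $u=U_p$, $M=|u(s_1)|$ and $D=r_1|u'(r_1)|$. Note that $\sqrt{V_1/\kappa}=s_1\sqrt{2F(M)}/M$. On $[r_1,s_1]$ we have $u'^2\geq2(F(M)-F)\geq2F(M)(1-u^2/M^2)$. Integrating, we get
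\begin{equation}\label{time}
(s_1-r)\sqrt{2F(M)}\leq M\arccos(|u(r)|/M)\qquad\text{for }r\in[r_1,s_1].
\end{equation}
On $(0,r_1)$ the function $V$ is largest where $X=\alpha$, so $V\leq N\alpha$ by Lemma \ref{Lfirst}-i). By Lemma \ref{Lfirst}-iii), $u(r_1/\kappa)\geq D/(1+\alpha)$. Therefore
\[
r_1^2D^{p-1}\leq N\alpha\kappa^2(1+\alpha)^{p-1}\leq e^2N(1+\alpha)\kappa.
\]
Since $M^{p+1}\leq\kappa u'(r_1)^2$, it follows that $(r_1^2M^{p-1}/\kappa)^\kappa\leq e^2N(1+\alpha)$. Together with \eqref{time} at $r=r_1$, this proves \eqref{V1}.

Now let $N=2$, and set $\beta=2-m=1-1/\theta$. On $(0,\varrho_0)$ we have $\dot X\geq X$, so $e^{-\alpha}\leq u(\varrho_0)\leq1$. From $V(\varrho_0)=\lambda X_0$ and Lemma \ref{Lfirst}-ii), $p\varrho_0^2$ stays between two positive constants as $p\to+\infty$. On $(\varrho_0,r_1)$ the function $r^{m-1}|u'|$ is increasing. Integrating $|u'|$, and using Lemma \ref{Lfirst}-iii) for the last inequality, we get
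\[
(r_1/\varrho_0)^\beta\leq1+\beta/X_0\leq1+p,\qquad\beta u(\varrho_0)\leq D\leq1+\alpha.
\]
In particular $|\log r_1|\leq C\log p$, and along a subsequence $D\to\bar D\in[\beta,1]$.

Consider $\tilde u(\xi)=u(r_1\xi)$. The nonlinear term of its equation is bounded by $r_1^2|\tilde u|^p$, which tends to zero wherever $|\tilde u|$ stays away from $1$. So $\tilde u\to\bar D(1-\xi^\beta)/\beta$ in $C^1_{loc}$, on the interval where the limit has modulus less than $1$. If $\bar D>\beta$, the limit reaches $1$ at some $\xi>0$ with nonzero slope. As $\tilde u$ is convex on $[\varrho_0/r_1,1]$ and $\varrho_0/r_1\to0$, this would force $\tilde u>1$ somewhere. Hence $\bar D=\beta$, and $\tilde u\to1-\xi^\beta$ in $C^1_{loc}(0,2^{1/\beta})$. Together with $M^{p+1}\leq\kappa D^2/r_1^2$, this gives $M\to1$.

On $(r_1,s_1)$ we have $0\geq E'=-(m-1)u'^2/r\geq-2E/r$. So, by \eqref{time},
\[
r\sqrt{2E(r)}\leq s_1\sqrt{2F(M)}\leq r\sqrt{2E(r)}+M\arccos(|u(r)|/M).
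\]
Take $r=r_1\xi$ with $1<\xi<2^{1/\beta}$. As $p\to+\infty$, the outer terms tend to $\beta\xi^\beta$ and $\beta\xi^\beta+\arccos(\xi^\beta-1)$. Letting $\xi^\beta\to2$, we conclude that $\sqrt{V_1/\kappa}\to2\beta$.
\end{proof}

\section{The critical exponent for radial sign-changing solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
The open set $\{V_*>0\}$ is nonempty by Lemma \ref{Linf1}, and $V_*$ increases on each of its components by Proposition \ref{P2}. By upper semicontinuity, no component has a finite right endpoint. Thus $\{V_*>0\}=(p_0,+\infty)$ with $p_0\geq\psm$, and $V_*(p)\to0$ as $p\searrow p_0$.

We distinguish three cases.
\begin{itemize}
\item If $m>2$, then \cite[Theorem 1.1]{GILP} gives an exponent $p<\psp$ for which \eqref{P} has no radial sign-changing solution. For this exponent $0<V_1\leq V_*$, by Proposition \ref{Pcrit}.
\item If $m\leq2$ and $N\geq3$, then $\psp=+\infty$ and $n-2\geq\nu^2-1\geq3>1+\pi/2$. By Lemmas \ref{Linf1} and \ref{Linf2}, $V_1<V_*$ for large $p$.
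\item If $N=2$, then $\psp=+\infty$ and $n-2=\theta-1$. By the same lemmas, $V_1/V_*\to4/\theta^2$ as $p\to+\infty$.
\end{itemize}
In every case $p_0<\psp$. By Propositions \ref{P1} and \ref{P2},
\begin{equation}\label{mono}
\frac d{dp}\log\frac{V_1}{V_*}<0\qquad\text{on }(p_0,\psp),
\end{equation}
and $V_1/V_*\to+\infty$ as $p\searrow p_0$.

If $N=2$ and $\theta\leq2$, it follows that $V_1>V_*$ for all $p>1$, and we set $\psc=+\infty$. In all other cases there is exactly one $\psc\in(p_0,\psp)$ at which $V_1=V_*$. Moreover $V_1>V_*$ on $(1,\psc)$, and $V_1<V_*$ on $(\psc,\psp)$.

Problem \eqref{P} has a radial solution with $k$ nodal regions if and only if $U_p$ has a $k$-th zero $r_k$. In that case the solution is $r_k^\alpha U_p(r_k|x|)$, so it is unique. Since $U_p$ has no zero for $p\geq\psp$, Proposition \ref{Pcrit} proves i) and ii).

To prove iii), fix $p>1$. For large $\theta$ we have $\psp=+\infty$, and \eqref{V1} gives $V_1(p)\leq c$ with $c$ independent of $\theta$. Consider the negative arc with $V(1)=c$. It has a first inflection point, since $\dot X\geq X(X+1)$ while $|u|$ is concave. Up to that point the arc does not depend on $\theta$. Let $X_1$ be the value of $X$ there.

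Suppose the arc is finite. After the inflection point $V\leq\nu X$, and $V$ decreases where $X>\alpha$. So $V\leq\nu\max\{X_1,\alpha\}$ on this part. For large $\theta$, at the point where $X=(n-2)/2$ we would then have
\[
\dot X\leq-(n-2)^2/4+(n-1)\max\{X_1,\alpha\}<0,
\]
contrary to Lemma \ref{Larc}-i). Hence $V_1(p)\leq c\leq V_*(p)$ for large $\theta$, that is, $\psc\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine the sign of $V_1-V_*$ found above with Proposition \ref{Pcrit} and Lemma \ref{Lstar}-ii).
\end{proof}

\begin{remark}\rm
With $\Mm$ in place of $\Mp$ in \eqref{P}, radial solutions with any number of nodal regions exist if and only if $p<\psm$. This is \cite[Theorem 1.1 i)]{GILP} when $\Np>2$. It holds for all $N\geq2$ and $\lambda<\Lambda$. Indeed $\psm\leq p_0<\psp$, so all arcs are finite when $p<\psm$.
\end{remark}

\section{Asymptotic analysis as $p$ tends to the critical exponent}

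In this section $\psc<+\infty$. We study separately the passage through a negative arc and the passage through a positive one.

\begin{lemma}\label{Lneg}
Let $p\to\psc$ and $\delta\to0^+$. Let $s$ be a negative critical point of a solution $u$, with $V(s)=V_*(p)+\delta$. Let $\rho$ and $s'$ be the next zero and the next critical point. Then
\[
(s/\rho)^{n-2}\simeq\delta,\qquad u(s')/|u(s)|\simeq\delta,\qquad V(s')\simeq\delta^{\frac{p(n-2)-n}n}.
\]
\end{lemma}

\begin{proof}
By scaling we take $s=1$. Choose $\bar V>0$ so small that, for $V\leq\bar V$ and $p$ near $\psc$, the function $\phi$ of \eqref{phi} is defined, $\phi-\alpha$ is bounded below by a positive constant, and $V<\nu\phi$. Fix $\bar r$ such that the limit arc has $V<\bar V$ on $[\bar r,+\infty)$, and set $\omega=X-\phi(V,p)$.

The value $\omega(\bar r)$ is a $C^1$ function of $(p,\delta)$ that vanishes for $\delta=0$. We apply Lemma \ref{LW} with parameter $\delta$, at $\delta=0$. Then $W$ is a positive constant, and $W=-w(\dot V/V)\,\partial\omega$ at $\bar r$. Hence $\partial\omega(\bar r)>0$, and $\omega(\bar r)\simeq\delta$.

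On $(\bar r,\rho)$ we have $\omega>0$ and $(a,d)=(\lambda,n)$, and $V$ decays at a uniform exponential rate in $t$. The invariance of the graph of $\phi$ gives
\[
\frac d{dt}\log(|u|\omega)=\phi-(n-2)+(p-1)V\phi_V=O(V).
\]
By \eqref{ode}, $\frac d{dt}\log(r^{n-1}|u'|)=\theta V/X=O(V)$ as well. Since $\rho\to+\infty$, both integrals over $(\bar r,\rho)$ have finite limits, by dominated convergence. As $r\to\rho$, $|u|\omega$ tends to $D:=\rho u'(\rho)$. Therefore
\[
D\simeq\delta,\qquad\rho^{n-2}D\simeq1.
\]
In particular $\rho^2D^{p-1}\to0$, because $\psc(n-2)>n$.

On $(\rho,s')$ we have $(r^{n-1}u')'=-\theta r^{n-1}u^p$. Hence $u\leq D/(n-2)$ there, and
\begin{equation}\label{flux}
\rho^{n-2}D=\theta\int_\rho^{s'}r^{n-1}u^p\,dr.
\end{equation}
It follows that $s'/\rho\to+\infty$, and that $u(\rho\xi)/D\to(1-\xi^{2-n})/(n-2)$ locally uniformly for $\xi\geq1$. Since $u$ is increasing, $u(s')/D\to1/(n-2)$. Then \eqref{flux} gives $(s')^nu(s')^p\simeq1$, and so $V(s')\simeq\delta^{p-1-2p/n}$.
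\end{proof}

\begin{lemma}\label{Lpos}
Let $p\to\psc$ and $s\to0^+$. Let $u$ be the solution with $u(s)=1$ and $u'(s)=0$, and let $s'$ be its next critical point. Then $u\to U_{\psc}$ in $C^1_{loc}(0,+\infty)$, and
\[
V(s')-V_1(p)\simeq V(s)^{N/2}.
\]
\end{lemma}

\begin{proof}
On the arc, $|u'|\leq\theta r$. So $X<1/p$ on an interval $(s,\bar r)$, with $\bar r$ independent of $s$ and $p$. By Lemma \ref{Larc}-ii), on this interval
\[
u'(r)=-\theta r^{1-N}\int_s^r\xi^{N-1}u^p\,d\xi.
\]
This identity and continuous dependence give the convergence. In the same way, $V(s')\to V_1(p)$ as $s\to0$ for fixed $p$.

Normalize $\sigma=r^{N-1}$ on $(s,\bar r)$, so that $Q(s)=\theta s^N$, and note that $V(s)=s^2$. Lemma \ref{LW} with parameter $s$ gives
\[
\frac d{ds}\log V(s')=\frac{2\theta s^{N-1}}{Q(s')}.
\]
As $(s,p)\to(0,\psc)$, the inflection point and $s'$ converge to those of $U_{\psc}$. So $Q(s')$ has a finite positive limit, and we conclude by integrating from $0$ to $s$.
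\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0=s_0<s_1<\dots<s_{k-1}$ be the critical points of $u_\e$, and set $\delta_j=V(s_{2j+1})-V_*(p)$. By \eqref{mono},
\[
\delta_0=V_1(p)-V_*(p)\simeq\e.
\]
If $\delta_j\to0^+$, Lemmas \ref{Lneg} and \ref{Lpos} give $V(s_{2j+2})\to0$ and
\[
\delta_{j+1}-\delta_0\simeq\delta_j^{\frac N{2n}(p(n-2)-n)}.
\]
Since $\e\log\e\to0$, we may replace $p$ by $\psc$ in the exponent of any quantity comparable to a power of $\e$. By induction, $\delta_j\simeq\e^{\gamma^j}$.

Now i) follows from the convergence in Lemma \ref{Lpos}, and ii) follows from Lemma \ref{Lneg}.

If $k$ is odd, we rescale the last arc so that its maximum is $1$. Its zero is then $M_{k-1}^{(p-1)/2}$, and by Lemma \ref{Lpos} it converges to the zero of $U_{\psc}$. So $M_{k-1}\simeq1$.

If $k$ is even, we apply Lemma \ref{Lneg} to the last arc, with $\rho=1$, and get $s_{k-1}^{n-2}\simeq\delta_{(k-2)/2}$. Since $s_{k-1}^2M_{k-1}^{p-1}\to V_*(\psc)>0$, this proves iii).
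\end{proof}

\begin{remark}\label{Rgamma}\rm
We have $\gamma<N(\psc-1)/2$. So, by Theorem \ref{T1}-iii), $\gamma\to0$ as $\Lambda/\lambda\to+\infty$. On the other hand, for $N=2$ and $\theta=2$ every $U_p$ has a second zero, and for fixed $p$ this zero persists when $\theta$ is slightly changed. Hence $\psc\to+\infty$ as $\theta\searrow2$, and $\gamma=1$ when $\theta$ is slightly larger than $2$.
\end{remark}

\end{document}
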